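\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\dcat}{dcat}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[The distributional category of groups with torsion]{A formula for the distributional category of groups with torsion}
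\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The distributional (or analog) category of a group $\Gamma$ counts the paths among which a continuous randomized motion planner on $B\Gamma$ must be allowed to choose. It equals the cohomological dimension when $\Gamma$ is torsion-free, but for a general finite group it has been known only up to a factor of three. We compute it for every virtually torsion-free group. For a finite group it is one less than the largest order of a Sylow subgroup, provided that the order of a Sylow subgroup which is not self-normalizing is counted twice. The proof places the obstructions in Bredon cohomology groups supported on a single orbit type, and removes them one prime at a time.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{motion planner} for a system with configuration space $X$ is a rule
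\[
X\;\ni\;x\;\longmapsto\;\gamma_x
\]
which assigns to every state a path leading to a fixed rest position. Such a rule can be continuous only when $X$ is contractible, and the Lusternik--Schnirelmann category measures how many discontinuities are unavoidable. Dranishnikov and Jauhari \cite{DJ} and, independently, Knudsen and Weinberger \cite{KW1} proposed to keep continuity and to give up determinism instead. The planner now assigns to $x$ a probability measure supported on at most $k$ paths. The least possible value of $k-1$ is called the \emph{distributional}, or \emph{analog}, \emph{category} of $X$.

\medskip

Suppose that $X=B\Gamma$ is aspherical. Up to homotopy, the paths from $x$ to the rest position form the fiber of the universal covering $E\Gamma\to B\Gamma$. A planner then amounts to an equivariant map
\begin{equation}\label{eq:problem}
E\Gamma\;\longrightarrow\;\Delta_k(\Gamma)\;,
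\end{equation}
where $\Delta_k(\Gamma)$ is the complex of probability measures on $\Gamma$ with at most $k$ atoms. One obtains an invariant $\dcat(\Gamma)$ of the discrete group $\Gamma$, and the basic problem is to express it in algebraic terms.

\medskip

In the absence of torsion the answer is known. By \cite{KW1} one has
\begin{equation}\label{eq:torsionfree}
\dcat(\Gamma)\;=\;\cd(\Gamma)\qquad\quad\text{if $\Gamma$ is torsion-free}\;,
\end{equation}
in agreement with the theorem of Eilenberg and Ganea \cite{EG} for the classical category. Torsion is what separates the two theories. It makes the classical category infinite, whereas $\dcat(G)\leqslant|G|-1$ for every finite group $G$. This bound is attained by groups of prime order \cite{Dra}, and more generally by $p$-groups \cite{KW2}. For an arbitrary finite group, with a Sylow subgroup $P$ of largest order, Knudsen and Weinberger \cite{KW2} proved that
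\begin{equation}\label{eq:KW}
|P|\;\leqslant\;\dcat(G)+1\;\leqslant\;3\,|P|\;,
\end{equation}
and that the lower bound doubles when $P$ is not self-normalizing. The exact value was left open.

\medskip

The purpose of this work is to determine that value, and to do so for all virtually torsion-free groups at once. Let $\vcd$ denote the virtual cohomological dimension, and $\vcd_p$ its analogue over the field $\F_p$. To a non-trivial finite $p$-subgroup $Q\subseteq\Gamma$ with normalizer $N(Q)$ we attach the \emph{weight}
\begin{equation}\label{eq:weight}
w(Q)\;:=\;
\begin{cases}
1&\text{if } N(Q)=Q\;,\\
\max\{2,\;1+\vcd_p N(Q)\}&\text{if } N(Q)\neq Q\;.
\end{cases}
\end{equation}
Our main result, Theorem \ref{thm:main}, is the formula
\begin{equation}\label{eq:main}
\dcat(\Gamma)+1\;=\;\kappa(\Gamma)\;:=\;\sup\big\{1+\vcd\Gamma,\;\;|Q|\,w(Q)\big\}\;,
\end{equation}
where $Q$ runs over the non-trivial finite subgroups of prime power order. It applies, for instance, to finite groups, crystallographic groups, arithmetic groups and mapping class groups of closed surfaces. For finite groups it says the following.

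\medskip

\emph{The number $\dcat(G)+1$ is the largest order of a Sylow subgroup of $G$, where the order of a Sylow subgroup that is not self-normalizing is counted twice.}

\medskip

Let us compare \eqref{eq:main} with earlier work. Without torsion it reduces to \eqref{eq:torsionfree}. For finite groups, the lower bound and the idea of deriving it from the Sullivan conjecture are due to \cite{KW2}. What is new there is the matching upper bound, which in particular replaces the constant $3$ in \eqref{eq:KW} by the optimal constant $2$. For infinite groups with torsion we know of no earlier general formula. None of \eqref{eq:torsionfree}, \eqref{eq:KW} is used in our proofs.

\medskip

The method shares its Bredon-cohomological viewpoint with the classification of ``Quaternionic'' vector bundles by De~Nittis and Gomi \cite{DG}. They recognize the Borel cohomology of an involutive space relative to its fixed points as a Bredon cohomology whose coefficients vanish on the fixed orbit. They then compare the target of their problem with an equivariant Eilenberg--Mac~Lane space, one fixed point set at a time. Here there is one such cohomology group for each finite $p$-subgroup $Q$, and the Eilenberg--Mac~Lane spaces are the layers of the $p$-completion of $\Delta_k(\Gamma)$. We show that the group attached to $Q$ vanishes in every degree in which the $Q$-fixed point set could produce an obstruction. The same groups appear, for finite Weyl groups, as the functors $\Lambda^*$ of Jackowski, McClure and Oliver \cite{JMO}, and our estimate of them adapts arguments of Serre and Brown \cite[Chapters VIII and X]{Bro}. The passage to $p$-completions is what allows a fixed point set to be a graph, and this is needed for the sharp constant (Remark \ref{rk:graph}).

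\medskip

\noindent
{\bf Structure of the paper.}
Section \ref{sec:basic} introduces the complexes of measures and the relevant Bredon cohomology groups. Section \ref{sec:proof} contains the vanishing theorem, the construction of the map \eqref{eq:problem} and the proof of Theorem \ref{thm:main}. In Section \ref{sec:examples} the formula is evaluated on examples and turned into a sharp theorem of Borsuk--Ulam type. Appendix \ref{app:completion} states the facts about $p$-completion that we quote from the literature, and Appendix \ref{app:complete} proves a technical lemma on complete coefficients.

\section{Basic facts about complexes of measures and Bredon cohomology}\label{sec:basic}

Throughout, $\Gamma$ is a discrete group. We work with simplicial sets and pass to geometric realizations without comment. For a finite subgroup $Q\subseteq\Gamma$ we write $W_Q:=N(Q)/Q$ for the Weyl group. General references for equivariant homotopy theory are \cite{Bre,May,tD}.

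\subsection{Complexes of measures}
For a set $\Omega$ and $k\geqslant0$, let $\Delta_k(\Omega)$ be the simplicial complex whose simplices are the non-empty subsets of $\Omega$ with at most $k$ elements. It is the $(k-1)$-skeleton of a simplex. For $\Omega\neq\emptyset$ and $k\geqslant1$ it is therefore $(k-2)$-connected, of dimension at most $k-1$. We regard it as a simplicial set by taking the nerve of its poset of faces. Left translation makes $\Delta_k(\Gamma)$ a $\Gamma$-complex with finite isotropy groups.

\begin{definition}[\cite{DJ,KW1}, see also \cite{JK}]
The \emph{distributional category} $\dcat(\Gamma)$ is the least value of $k-1$ for which there is a $\Gamma$-map $E\Gamma\to\Delta_k(\Gamma)$. It is infinite if there is no such $k$.
\end{definition}

The following description of the fixed point sets is the source of the factor $|Q|$ in \eqref{eq:main}.

\begin{lemma}\label{lem:fixed}
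Let $Q\subseteq\Gamma$ be a finite subgroup and put $t(Q):=\lfloor k/|Q|\rfloor$. Then there is a $W_Q$-equivariant isomorphism
\[
\Delta_k(\Gamma)^Q\;\simeq\;\Delta_{t(Q)}(Q\backslash\Gamma)\;,
\]
and $W_Q$ acts freely on the set $Q\backslash\Gamma$.
\end{lemma}

\begin{proof}
The left-hand side is the nerve of the poset of non-empty $Q$-invariant subsets of $\Gamma$ with at most $k$ elements. These are the unions of at most $t(Q)$ cosets $Qg$. An element $n\in N(Q)$ sends $Qg$ to $Qng$, which equals $Qg$ only if $n\in Q$.
\end{proof}

\subsection{The universal space for finite $p$-subgroups}
Fix a prime $p$, and let $\mathcal{F}_p$ be the family of finite $p$-subgroups of $\Gamma$, the trivial one included. Let $E=E_p$ be a $\Gamma$-simplicial set with isotropy groups in $\mathcal{F}_p$ such that $E^Q$ is contractible for every $Q\in\mathcal{F}_p$. One can take the set of $n$-simplices to be $S^{n+1}$, where $S$ is the disjoint union of the orbits $\Gamma/Q$ with $Q\in\mathcal{F}_p$. Since $E$ is contractible, there is a $\Gamma$-map $E\Gamma\to E$. For $Q\in\mathcal{F}_p$ put
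\[
E^{>Q}\;:=\;\bigcup_{R\in\mathcal{F}_p,\;R\supsetneq Q}E^R\;.
\]
The \emph{stratum} $E^Q\setminus E^{>Q}$ consists of the points with isotropy group exactly $Q$, and $W_Q$ acts freely on it.

\subsection{Coefficient systems supported on one orbit}
We write $H^j_W(X|A,M)$ for the Borel cohomology of a pair of $W$-complexes $(X,A)$ with coefficients in a $W$-module $M$, and $\mathcal{H}^j_\Gamma$ for Bredon cohomology. If $W$ acts freely on $X\setminus A$, the Borel cohomology is computed by the complex $\Hom_W(C_\bullet(X,A),M)$.

A $W_Q$-module $M$ defines a coefficient system $\underline{M}_Q$ which takes the value $M$ on $\Gamma/Q$ and vanishes on all orbits not isomorphic to $\Gamma/Q$.

\begin{lemma}\label{lem:bredon}
For $Q\in\mathcal{F}_p$ there is a natural isomorphism
\[
\mathcal{H}^j_\Gamma(E,\underline{M}_Q)\;\simeq\;H^j_{W_Q}(E^Q|E^{>Q},M)\;.
\]
\end{lemma}

\begin{proof}
A Bredon cochain with values in $\underline{M}_Q$ is a $W_Q$-homomorphism $C_j(E^Q)\to M$ which vanishes on $C_j(E^R)$ for every $R\supsetneq Q$. The Bredon complex is thus $\Hom_{W_Q}(C_\bullet(E^Q,E^{>Q}),M)$, and $W_Q$ acts freely on the stratum.
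\end{proof}

\begin{example}
The argument applies to any $\Gamma$-complex in place of $E$. For $\Gamma=\Z_2$, $Q=1$ and $M=\Z$ with the sign action it gives \cite[Theorem 3.3]{DG}, which identifies the group containing the FKMM invariant.
\hfill$\blacktriangleleft$
\end{example}

We shall work with the Borel side of Lemma \ref{lem:bredon}, since it can be restricted to subgroups. Put
\[
d_W(X|A)\;:=\;\sup\big\{\,j\;\big|\;H^j_W(X|A,M)\neq0\text{ for some $\F_p[W]$-module }M\,\big\}\;,
\]
with $\sup\emptyset=-\infty$ and $d_W(X):=d_W(X|\emptyset)$. For contractible $X$ one has $d_W(X)=\cd_{\F_p}W$. Three standard properties will be needed.
\begin{itemize}
\item[(D1)] If $H\subseteq W$, then $d_H\leqslant d_W$. This is Shapiro's lemma.
\item[(D2)] If $W$ is finite with Sylow $p$-subgroup $H$, then $d_W=d_H$, because restriction to $H$ is injective.
\item[(D3)] If $H\subseteq W$ has finite index and $d_W<\infty$, then $d_W=d_H$. Indeed, cohomology in the top degree is a right exact functor of $M$, and $M$ is a quotient of the module induced from $H$, which coincides with the coinduced one.
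\end{itemize}
By (D3), a group of finite virtual cohomological dimension has the same dimension over $\F_p$ on all its torsion-free subgroups of finite index. This number is $\vcd_p$, and $\vcd_p\leqslant\vcd$.

\subsection{Equivariant obstruction theory}\label{sec:obs}
Let $(X,A)$ be a pair of $W$-complexes such that $X$ is contractible and $W$ acts freely on $X\setminus A$. We use classical obstruction theory \cite[Section II.3]{tD} in three forms.
\begin{itemize}
\item[(O1)] Let $Z\to Z'$ be an equivariant fibration with connected base and connected simple fiber $F$, and let compatible $W$-maps $X\to Z'$ and $A\to Z$ be given. Since $X$ is contractible, the homotopy groups of the fibers over $X$ form $W$-modules $\pi_j(F)$. If $H^{j+1}_W(X|A,\pi_j(F))=0$ for all $j\geqslant1$, then the map on $A$ extends to an equivariant lift $X\to Z$.
\item[(O2)] Let $Z$ be $(m-1)$-connected, with $m\geqslant2$. Two $W$-maps $f,f':X\to Z$ which agree on $A$ have a natural \emph{primary difference} in $H^m_W(X|A,\pi_m(Z))$. If $H^{j+1}_W(X|A,\pi_j(Z))=0$ for all $j>m$, then for a given $f$ every class occurs as a primary difference.
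\item[(O3)] Let $(Z,Y)$ be a pair of simply connected $W$-complexes. The successive obstructions to deforming a $W$-map $EW\to Z$ equivariantly into $Y$ lie in $H^j(W,\pi_j(Z,Y))$.
\end{itemize}
The last statement is the equivariant Whitehead theorem, with the dimension of the source replaced by a cohomological condition.

\section{The distributional category and Bredon cohomology}\label{sec:proof}

In Sections \ref{sec:vanish}--\ref{sec:glue} we assume that $\vcd\Gamma<\infty$, and we fix a torsion-free subgroup $\Gamma_0$ of finite index $\nu$. Finite subgroups have order at most $\nu$, so that $\kappa(\Gamma)$ is finite. We put
\[
k\;:=\;\kappa(\Gamma)\;,\qquad Y\;:=\;\Delta_k(\Gamma)\;,\qquad t(Q)\;:=\;\lfloor k/|Q|\rfloor\;.
\]
For a finite subgroup $Q$, the group $L_Q:=\Gamma_0\cap N(Q)$ embeds in $W_Q$ as a torsion-free subgroup of finite index. The definition of $\kappa(\Gamma)$ gives, for every prime $p$ and every $Q\in\mathcal{F}_p$,
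\begin{equation}\label{eq:hyp}
t(Q)\;\geqslant\;1+\cd_{\F_p}L_Q\;.
\end{equation}
It also gives $\cd\Gamma_0\leqslant k-1$, and $t(Q)\geqslant2$ whenever $Q\neq1$ and $N(Q)\neq Q$.

\subsection{A vanishing theorem}\label{sec:vanish}
Fix a prime $p$ and set $d(Q):=d_{W_Q}(E^Q|E^{>Q})$. By Lemma \ref{lem:bredon}, this is the top degree of the mod $p$ Bredon cohomology of $E$ supported on the orbit $\Gamma/Q$.

\begin{lemma}\label{lem:strata}
Let $Q\in\mathcal{F}_p$ and $H\subseteq W_Q$. Let $A\subseteq E^{>Q}$ be an $H$-invariant, possibly empty, union of fixed point sets $E^R$, and assume that $H$ acts freely on $E^{>Q}\setminus A$. Then
\[
d_H(E^{>Q}|A)\;\leqslant\;\sup\{\,d(R)\;|\;R\in\mathcal{F}_p,\;R\supsetneq Q\,\}\;.
\]
\end{lemma}

\begin{proof}
Let $B_m$ be the union of $A$ and of the points of $E^{>Q}$ whose isotropy group in $\Gamma$ has order at least $m$. This is a finite filtration by $H$-subcomplexes, so it suffices to bound $d_H(B_m|B_{m+1})$. Each stratum is either contained in $A$ or disjoint from it. Hence
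\[
C_\bullet(B_m,B_{m+1})\;=\;\bigoplus_R\,C_\bullet(E^R,E^{>R})\;,
\]
where $R\supsetneq Q$ runs over the groups of order $m$ whose stratum is non-empty and disjoint from $A$. The group $H$ permutes the summands by conjugating $R$. If $H_R$ is the stabilizer of $R$, Shapiro's lemma gives
\[
H^j_H(B_m|B_{m+1},M)\;\simeq\;\prod_R\,H^j_{H_R}(E^R|E^{>R},M)\;,
\]
with one factor for each $H$-orbit. The group $H_R$ acts on $E^R$ through a homomorphism $H_R\to W_R$, which is injective because $H$ acts freely on the stratum of $R$. The claim follows from (D1).
\end{proof}

\begin{theorem}\label{thm:vanish}
For every $Q\in\mathcal{F}_p$ one has
\[
{\rm(i)}\quad d_{L_Q}(E^{>Q})\;\leqslant\;t(Q)-2\;,\qquad\qquad{\rm(ii)}\quad d(Q)\;\leqslant\;t(Q)-1\;.
\]
\end{theorem}

\begin{proof}
We use descending induction on $|Q|$, and write $t=t(Q)$. If $R\supsetneq Q$, then $t\geqslant2\,t(R)\geqslant t(R)+1$, since $t(R)\geqslant1$ by \eqref{eq:hyp}. By induction $d(R)\leqslant t-2$. The right-hand side in Lemma \ref{lem:strata} is therefore at most $t-2$.

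\smallskip
\noindent\emph{Step 1: the torsion-free subgroup.} The group $L_Q$ acts freely on $E^Q$, so Lemma \ref{lem:strata} with $A=\emptyset$ proves (i). As $E^Q$ is contractible, the exact sequence of the pair and \eqref{eq:hyp} give
\begin{equation}\label{eq:step1}
d_{L_Q}(E^Q|E^{>Q})\;\leqslant\;\max\{\cd_{\F_p}L_Q,\;t-1\}\;=\;t-1\;.
\end{equation}

\smallskip
\noindent\emph{Step 2: finite subgroups.} We claim that $d_H(E^Q|E^{>Q})\leqslant t-1$ for every finite $H\subseteq W_Q$. By (D2) we may assume that $H=S/Q$ with $S\in\mathcal{F}_p$. If $H$ is trivial, the claim follows from \eqref{eq:step1} and (D1). Otherwise put
\[
A\;:=\;\bigcup_{Q\subsetneq R\subseteq S}E^R\;.
\]
Every intersection of members of this finite union is again a member, hence contractible. So $A$ is contractible by the nerve theorem, and $H^\bullet_H(E^Q|A,M)=0$ for all $M$. Moreover, $A$ contains every point of $E^Q$ that is fixed by a non-trivial element of $H$. The exact sequence of the triple $(E^Q,E^{>Q},A)$ and Lemma \ref{lem:strata} yield
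\[
d_H(E^Q|E^{>Q})\;\leqslant\;1+d_H(E^{>Q}|A)\;\leqslant\;t-1\;.
\]

\smallskip
\noindent\emph{Step 3: the whole Weyl group.} Since $\vcd W_Q<\infty$, a theorem of Serre \cite[Theorem VIII.11.1]{Bro} provides a finite-dimensional contractible $W_Q$-complex $T$ with finite cell stabilizers $W_\sigma$. Filtering $T$ by skeleta gives a spectral sequence
\[
E_1^{a,b}\;=\;\prod_{\sigma}H^b_{W_\sigma}(E^Q|E^{>Q},M_\sigma)\;\;\Longrightarrow\;\;H^{a+b}_{W_Q}(E^Q|E^{>Q},M)\;,
\]
where $\sigma$ runs over the orbits of $a$-cells and $M_\sigma$ is $M$ twisted by the orientation character. By Step 2, $d(Q)\leqslant\dim T+t-1<\infty$. Now (D3) and \eqref{eq:step1} prove (ii).
\end{proof}

\subsection{The problem at a single prime}\label{sec:local}
Assume in this and the next subsection that $k\geqslant3$, so that $Y$ is simply connected. We denote by $X\mapsto\widehat{X}_p$ the Bousfield--Kan $p$-completion (Appendix \ref{app:completion}). For $Q\in\mathcal{F}_p$ let
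\[
Z(Q)\;:=\;\widehat{(Y^Q)}_p\;\subseteq\;\big(\widehat{Y}_p\big)^Q\;.
\]
By naturality, $g\,Z(Q)=Z(gQg^{-1})$, and $Z(R)\subseteq Z(Q)$ when $R\supseteq Q$.

\begin{proposition}\label{prop:local}
For every prime $p$ there is a $\Gamma$-map $f_p:E_p\to\widehat{Y}_p$.
\end{proposition}

\begin{proof}
We construct $f_p$ with $f_p(E^Q)\subseteq Z(Q)$ for all $Q\in\mathcal{F}_p$, by descending induction on the order of the isotropy group. Choose one $Q$ in each conjugacy class of the given order. The map is already defined on $E^{>Q}$, with values in $Z(Q)$. It suffices to extend it to a $W_Q$-map $E^Q\to Z(Q)$. Indeed, the strata of distinct groups are disjoint, so the extension can then be translated by $\Gamma$.

Suppose that $t(Q)=1$. Then $Q\neq1$ and $N(Q)=Q$. A proper subgroup of a finite $p$-group is properly contained in its normalizer, so $E^{>Q}=\emptyset$. Since $W_Q$ is trivial and $Y^Q\neq\emptyset$, a constant map will do.

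Suppose that $t:=t(Q)\geqslant2$. By Lemma \ref{lem:fixed}, $Y^Q$ is $(t-2)$-connected, and in particular connected. By (A1) and (A2), $Z(Q)$ is the limit of an equivariant tower of fibrations starting from a point. The fibers $F$ of this tower are simple and $(t-2)$-connected, and their homotopy groups are $\F_p$-vector spaces. We lift through the tower relative to $E^{>Q}$, using (O1). The obstructions lie in the groups
\[
H^{j+1}_{W_Q}\big(E^Q|E^{>Q},\pi_j(F)\big)\;,\qquad j\geqslant t-1\;,
\]
which vanish by Theorem \ref{thm:vanish} (ii). The successive lifts define the required map to the limit.
\end{proof}

To assemble these maps we must be able to vary them. The group $M:=\pi_{k-1}(Y)=H_{k-1}(Y)$ is free abelian, because $\dim Y\leqslant k-1$. By (A3), the first possibly non-trivial homotopy group of $\widehat{Y}_p$ is the $p$-adic completion $\widehat{M}_p$, in degree $k-1$.

\begin{lemma}\label{lem:vary}
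For every $x\in H^{k-1}(\Gamma,\widehat{M}_p)$ there is a $\Gamma$-map $f'_p:E_p\to\widehat{Y}_p$ such that the composites of $f_p$ and $f'_p$ with $E\Gamma\to E_p$ have primary difference $\nu x$.
\end{lemma}

\begin{proof}
The homotopy groups of $\widehat{Y}_p$ are $p$-complete by (A3). Theorem \ref{thm:vanish} for $Q=1$, together with Lemma \ref{lem:complete}, gives
\[
H^{k-1}_{\Gamma_0}\big(E^{>1},\widehat{M}_p\big)\;=\;0\;,\qquad
H^{j+1}_\Gamma\big(E|E^{>1},\pi_j(\widehat{Y}_p)\big)\;=\;0\quad(j\geqslant k-1)\;.
\]
By the first equality and the transfer, $\nu$ annihilates $H^{k-1}_\Gamma(E^{>1},\widehat{M}_p)$. Hence $\nu x$ is the image of a class $z\in H^{k-1}_\Gamma(E|E^{>1},\widehat{M}_p)$. By the second equality and (O2), there is a map $f'_p$ which agrees with $f_p$ on $E^{>1}$ and has primary difference $z$. The claim follows by naturality.
\end{proof}

\subsection{Assembling the primes}\label{sec:glue}

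\begin{proposition}\label{prop:upper}
If $k=\kappa(\Gamma)\geqslant3$, there is a $\Gamma$-map $E\Gamma\to Y$.
\end{proposition}

\begin{proof}
Put $\widehat{Y}:=\prod_p\widehat{Y}_p$ and $\widehat{M}:=\prod_p\widehat{M}_p$, the products being taken over all primes. Proposition \ref{prop:local} gives a $\Gamma$-map $f:E\Gamma\to\widehat{Y}$, which we want to deform into $Y$.

By (A4), the groups $\pi_j(\widehat{Y},Y)$ are rational vector spaces. They vanish for $j\leqslant k-2$, and $\pi_{k-1}(\widehat{Y},Y)=\widehat{M}/M$. Since $\cd\Gamma_0\leqslant k-1$, the transfer shows that $\nu$ annihilates $H^j(\Gamma,B)$ for every module $B$ and every $j\geqslant k$. In particular these groups vanish when $B$ is rational. By (O3) only one obstruction remains, namely
\[
o(f)\;\in\;H^{k-1}\big(\Gamma,\widehat{M}/M\big)\;.
\]
Consider the exact sequence
\[
H^{k-1}\big(\Gamma,\widehat{M}\big)\;\stackrel{r}{\longrightarrow}\;H^{k-1}\big(\Gamma,\widehat{M}/M\big)\;\longrightarrow\;H^k(\Gamma,M)\;.
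\]
The middle term is a rational vector space, so we can write $o(f)=-\nu^2y$. The last term is annihilated by $\nu$, so $\nu y=r(x)$ for some
\[
x\;=\;(x_p)\;\in\;H^{k-1}\big(\Gamma,\widehat{M}\big)\;=\;\prod_pH^{k-1}\big(\Gamma,\widehat{M}_p\big)\;.
\]
Applying Lemma \ref{lem:vary} to every $x_p$, we obtain $f':E\Gamma\to\widehat{Y}$ with primary difference $\nu x$ from $f$. Up to homotopy, $f'$ agrees with $f$ on the $(k-2)$-skeleton and differs from it on the $(k-1)$-cells by a cocycle representing $\nu x$. Therefore
\[
o(f')\;=\;o(f)+r(\nu x)\;=\;-\nu^2y+\nu^2y\;=\;0\;,
\]
and $f'$ can be deformed equivariantly into $Y$.
\end{proof}

The two remaining values of $k$ are handled directly.

\begin{lemma}\label{lem:small}
If $k=\kappa(\Gamma)\leqslant2$, there is a $\Gamma$-map $E\Gamma\to Y$.
\end{lemma}

\begin{proof}
If $k=1$, then $\Gamma$ is trivial. Let $k=2$. Then $\vcd\Gamma\leqslant1$, and by Sylow's theorem all finite subgroups have order at most $2$. It follows that $\cd_\Q\Gamma\leqslant1$. By Dunwoody's theorem \cite[Chapter IV]{DD}, $\Gamma$ acts on a tree without inversions and with finite stabilizers.

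The subtrees fixed by distinct involutions are disjoint. The setwise stabilizer of the subtree fixed by a group $Q$ of order $2$ is thus $N(Q)$, which equals $Q$ because $w(Q)=1$. Collapse each of these subtrees to a vertex. The result is a $\Gamma$-tree $T$ with trivial edge stabilizers and with vertex stabilizers of order at most $2$. Every vertex stabilizer has a fixed point in $Y$, and $Y$ is connected. Hence there is a $\Gamma$-map $T\to Y$, which we compose with a $\Gamma$-map $E\Gamma\to T$.
\end{proof}

\subsection{The lower bound and the main theorem}
The next argument extends to infinite groups the use of the Sullivan conjecture in \cite{KW2}.

\begin{proposition}\label{prop:lower}
Let $\Gamma$ be virtually torsion-free. If there is a $\Gamma$-map $E\Gamma\to\Delta_k(\Gamma)$, then $k\geqslant\kappa(\Gamma)$.
\end{proposition}

\begin{proof}
Write $Y=\Delta_k(\Gamma)$, and let $\Gamma_0$ be torsion-free of finite index. The group $\Gamma_0$ acts freely on $Y$. The given map makes $H^\bullet(\Gamma_0,B)$ a retract of $H^\bullet_{\Gamma_0}(Y,B)$ for every module $B$. Hence $\vcd\Gamma\leqslant\dim Y\leqslant k-1$.

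Let $Q$ be a non-trivial finite $p$-subgroup and put $t=\lfloor k/|Q|\rfloor$. We must show that $t\geqslant w(Q)$. The given map produces a homotopy fixed point of $N(Q)$ on $\widehat{Y}_p$. Equivalently, $W_Q$ has a homotopy fixed point on $(\widehat{Y}_p)^{hQ}$. By (A5), the $W_Q$-map
\[
\widehat{(Y^Q)}_p\;\longrightarrow\;\big(\widehat{Y}_p\big)^{hQ}
\]
is a weak equivalence. So there is a $W_Q$-map
\begin{equation}\label{eq:hfp}
EW_Q\;\longrightarrow\;\widehat{(Y^Q)}_p\;.
\end{equation}
In particular $Y^Q\neq\emptyset$, that is, $t\geqslant1$.

If $t=1$, then $Y^Q$ is the discrete set $Q\backslash\Gamma$. By (A1), the map \eqref{eq:hfp} selects a $W_Q$-fixed element of this set. The action is free by Lemma \ref{lem:fixed}, so $N(Q)=Q$.

In general, compose \eqref{eq:hfp} with the projection onto the first stage $R_0(Y^Q)$ of the tower in (A1), and extend linearly. This gives an equivariant chain map
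\[
C_\bullet(EW_Q,\F_p)\;\longrightarrow\;C_\bullet(Y^Q,\F_p)
\]
which commutes with the augmentations. Let $L=\Gamma_0\cap N(Q)$. For every $\F_p[L]$-module $B$, it follows that $H^\bullet(L,B)$ is a retract of $H^\bullet_L(Y^Q,B)$. Since $L$ acts freely on $Y^Q$ and $\dim Y^Q\leqslant t-1$, we obtain $\vcd_pN(Q)=\cd_{\F_p}L\leqslant t-1$. Together, these conclusions say that $t\geqslant w(Q)$.
\end{proof}

Combining the two bounds gives the formula announced in the introduction.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a virtually torsion-free group. Then
\[
\dcat(\Gamma)+1\;=\;\sup\big\{1+\vcd\Gamma,\;\;|Q|\,w(Q)\big\}\;,
\]
where $Q$ runs over the non-trivial finite subgroups of prime power order and $w(Q)$ is given by \eqref{eq:weight}. In particular, $\dcat(\Gamma)$ is finite if and only if $\vcd\Gamma$ is finite.
\end{theorem}

\begin{proof}
Proposition \ref{prop:lower} gives the inequality $\geqslant$, and this settles the case $\vcd\Gamma=\infty$. If $\vcd\Gamma<\infty$, the opposite inequality follows from Proposition \ref{prop:upper} and Lemma \ref{lem:small}.
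\end{proof}

\begin{remark}\label{rk:graph}
The completion cannot be removed from Proposition \ref{prop:local}. Let $G$ be finite, and let $P$ be a Sylow $p$-subgroup with $|W_P|>2$ and $\kappa(G)=2|P|$. The group $\Z_{15}$ with $p=5$ is an example. Then $Y^P$ is a graph on which $W_P$ has no fixed point. A $G$-map $E_p\to Y$ would restrict to a $W_P$-map from the contractible space $E_p^P$ to this graph. The action of $W_P$ would then lift to the universal covering tree, where a finite group has a fixed point. So no such map exists, although there is a $G$-map $EG\to Y$.
\hfill$\blacktriangleleft$
\end{remark}

\section{Examples and applications}\label{sec:examples}

\subsection{Finite groups}

\begin{corollary}\label{cor:finite}
Let $G$ be a non-trivial finite group. For each prime $p$ dividing $|G|$ choose a Sylow $p$-subgroup $P$, and put $k_p=|P|$ if $N(P)=P$ and $k_p=2|P|$ otherwise. Then
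\[
\dcat(G)\;=\;\max_p\,k_p\;-\;1\;.
\]
In particular, $\dcat(G)=|G|-1$ if and only if $G$ has a Sylow subgroup of index at most $2$.
\end{corollary}

\begin{proof}
All weights are at most $2$, so a $p$-subgroup $Q$ which is not a Sylow subgroup satisfies $|Q|\,w(Q)\leqslant|P|$. The formula now follows from Theorem \ref{thm:main}. For the last claim, note that a subgroup of index $2$ is normal.
\end{proof}

Some values are collected in the following table.
\[
\begin{array}{|c||c|c|c||c|}
\hline
G & k_2 & k_3 & k_5 & \dcat(G)\\
\hline\hline
\Z_{15} & - & 6 & 10 & 9\\
\hline
A_4 & 8 & 3 & - & 7\\
\hline
A_5 & 8 & 6 & 10 & 9\\
\hline
\Sigma_5 & 8 & 6 & 10 & 9\\
\hline
\end{array}
\]
The last row shows that the value need not be determined by the largest Sylow subgroup.

\subsection{Infinite groups}

\begin{example}[Products]
Let $G$ be finite with largest Sylow subgroup $P$, and let $r\geqslant1$. Every finite subgroup of $\Z^r\times G$ has a normalizer with $\vcd_p=r$. Hence
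\[
\dcat(\Z^r\times G)\;=\;(r+1)\,|P|-1\;.
\]
Torsion and dimension thus interact multiplicatively.
\hfill$\blacktriangleleft$
\end{example}

\begin{example}[Crystallographic groups]
Let $\Gamma$ be a crystallographic group acting on $\R^d$. Then $\vcd\Gamma=d$, and $\vcd_pN(Q)$ is the dimension of the affine subspace fixed by $Q$. So $\dcat(\Gamma)$ can be read off from the isotropy data. For instance, let $\Gamma=\Z^d\rtimes\Z_2$ with $\Z_2$ acting by $-1$ and $d\geqslant1$. This is the orbifold fundamental group of the time-reversal torus. Its subgroups of order $2$ are self-normalizing, and $\dcat(\Gamma)=d$.
\hfill$\blacktriangleleft$
\end{example}

\begin{example}[The modular group]
In ${\rm PSL}_2(\Z)$ the subgroups of orders $2$ and $3$ are self-normalizing, so $\dcat({\rm PSL}_2(\Z))=2$. In ${\rm SL}_2(\Z)$ the subgroups of orders $2$, $3$ and $4$ have weights $2$, $2$ and $1$, so $\dcat({\rm SL}_2(\Z))=5$.
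\hfill$\blacktriangleleft$
\end{example}

\begin{remark}
The distributional topological complexity of $\Gamma$ is defined in the same way, with $\Gamma\times\Gamma$ acting on $\Delta_k(\Gamma)$ from both sides \cite{DJ,KW1}. Restriction to $\Gamma\times1$ shows that it is at least $\dcat(\Gamma)$. For abelian $\Gamma$ the action factors through $\Gamma$ and the two invariants agree, so Theorem \ref{thm:main} computes both. For non-abelian groups we obtain only the lower bound.
\hfill$\blacktriangleleft$
\end{remark}

\subsection{A theorem of Borsuk--Ulam type}
The formula also answers a question about coincidences along orbits which makes no reference to motion planning.

\begin{corollary}
Let $G$ be a finite group. For every continuous function $\varphi:EG\to\R$ there is an orbit on which $\varphi$ attains its orbitwise maximum at least $\kappa(G)$ times. Conversely, every free $G$-CW complex carries a continuous function which attains its maximum on each orbit at most $\kappa(G)$ times.
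\end{corollary}

\begin{proof}
Suppose that on each orbit the maximum is attained at most $k$ times, with $k<\kappa(G)\leqslant|G|$. Let $m(x)$ be the $(k+1)$-th largest of the numbers $\varphi(g^{-1}x)$, $g\in G$, counted with multiplicity. The measure
\[
\sum_{g\in G}\max\big\{\varphi(g^{-1}x)-m(x),\,0\big\}\;\delta_g
\]
is non-zero, has at most $k$ atoms, and depends continuously and equivariantly on $x$. After normalization it defines a $G$-map $EG\to\Delta_k(G)$, contrary to Theorem \ref{thm:main}.

Conversely, a free $G$-CW complex maps equivariantly to $EG$, and hence admits a $G$-map $x\mapsto\mu_x$ to $\Delta_{\kappa(G)}(G)$. Put $\varphi(x):=\mu_x(\{1\})$. Then $\varphi(g^{-1}x)=\mu_x(\{g\})$, so on each orbit $\varphi$ has at least one and at most $\kappa(G)$ positive values.
\end{proof}

\appendix

\section{A short review of $p$-completion}\label{app:completion}

We list the properties of the Bousfield--Kan completion with respect to $\F_p$ that were used above. No finite type hypothesis is made. An abelian group $B$ is called \emph{$p$-complete} if it is $\Ext$-$p$-complete in the sense of \cite[Chapter VI]{BK}, that is, if $\Hom(\Z[1/p],B)=\Ext(\Z[1/p],B)=0$.

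\begin{itemize}
\item[(A1)] For every simplicial set $X$ there is a natural tower of Kan fibrations
\[
\cdots\;\longrightarrow\;R_1X\;\longrightarrow\;R_0X\;\longrightarrow\;\{\ast\}
\]
with limit $\widehat{X}_p$, and a natural inclusion $X\subseteq\widehat{X}_p$. The simplices of $R_0X$ are the $\F_p$-linear combinations of simplices of $X$ whose coefficients sum to $1$. Completion preserves inclusions and weak equivalences, and $\pi_0(\widehat{X}_p)=\pi_0(X)$ \cite[Chapter I]{BK}.

\item[(A2)] If $X$ is $(m-1)$-connected with $m\geqslant1$, the fibers of this tower are isomorphic to $(m-1)$-connected simplicial $\F_p$-vector spaces, and $\widehat{X}_p$ is $(m-1)$-connected \cite[Chapters I and III]{BK}.

\item[(A3)] If $X$ is simply connected, the homotopy groups of $\widehat{X}_p$ are $p$-complete. If $X$ is $(m-1)$-connected with $m\geqslant2$ and $\pi_m(X)$ is free abelian, then $\pi_m(\widehat{X}_p)$ is the $p$-adic completion of $\pi_m(X)$ \cite[Chapter VI]{BK}.

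\item[(A4)] If $X$ is simply connected and $\widehat{X}=\prod_p\widehat{X}_p$, the square formed by $X\to\widehat{X}$ and its rationalization is homotopy cartesian \cite{DDK}. Consequently, the groups $\pi_j(\widehat{X},X)$ are rational vector spaces.

\item[(A5)] If $Q$ is a finite $p$-group and $X$ is a finite-dimensional $Q$-complex, the natural map
\[
\widehat{(X^Q)}_p\;\longrightarrow\;\big(\widehat{X}_p\big)^{hQ}
\]
is a weak equivalence. This is the generalized Sullivan conjecture, in the form proved by Carlsson \cite{Car}; see also \cite[Chapter VIII]{May}.
\end{itemize}

Property (A5) enters only the lower bound.

\section{Cohomology with complete coefficients}\label{app:complete}

The following lemma was used in Section \ref{sec:local} to pass from $\F_p$-vector spaces to the homotopy groups of a completion.

\begin{lemma}\label{lem:complete}
Let $(X,A)$ be a pair of $W$-complexes with $d_W(X|A)<m$. Let $B$ be a $W$-module whose underlying group is $p$-complete. Then $H^j_W(X|A,B)=0$ for all $j\geqslant m$.
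\end{lemma}

\begin{proof}
Abbreviate $H^j(-):=H^j_W(X|A,-)$, and let $j\geqslant m$. The groups $H^\bullet(B)$ are computed by a complex whose terms are products of copies of $B$. The class of $p$-complete groups is closed under products, kernels and cokernels, so $H^j(B)$ is $p$-complete.

Let $B[p]$ be the kernel of multiplication by $p$ on $B$. Both $B[p]$ and $B/pB$ are $\F_p[W]$-modules, so $H^{j+1}(B[p])=0$ and $H^j(B/pB)=0$. Hence the two maps
\[
H^j(B)\;\longrightarrow\;H^j(pB)\;\longrightarrow\;H^j(B)
\]
are surjective. Their composite is multiplication by $p$, so $H^j(B)$ is $p$-divisible. Every element of a $p$-divisible group lies in the image of a homomorphism from $\Z[1/p]$. Since $\Hom(\Z[1/p],H^j(B))=0$, we conclude that $H^j(B)=0$.
\end{proof}

\end{document}
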